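\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\trVar}{trVar}
\DeclareMathOperator{\trCorr}{trCorr}

\title[A $d^{1/3}$ barrier for Metropolized gradient samplers]
{Autocorrelation at unit lag and a $d^{1/3}$ barrier for Metropolized gradient samplers in $\R^d$}
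\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamiltonian Monte Carlo with a Metropolis filter is usually credited with a cost of order $d^{1/4}$ gradient evaluations per effective sample in dimension~$d$. The known proofs control third derivatives of the potential~$U$, and leave open whether the rate holds when only the Hessian is controlled. We show that it does not, for any explicit integrator and any randomization of step size and trajectory length. For every Metropolized sampler whose proposal is built from an average of~$N$ adaptive evaluations of derivatives of~$U$, there is a target with $\frac12I\preceq\nabla^2U\preceq\frac32I$ on which the stationary chain satisfies
\[
1-\trCorr(X_0,X_1)\le C(N+1)\,d^{-1/3}.
\]
Hence the cost is at least of order $d^{1/3}$. For product targets this bound on the correlation is sharp.

We also consider samplers that choose among~$K$ candidates, drawn by an arbitrary rule from the gradient at the current state. For condition number~$\kappa\ge3$, with $K\kappa\le e^{cd}$, we show that the best worst-case value of $1-\trCorr(X_0,X_1)$ has exact order
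\[
\kappa^{-1}\sqrt{(1+\log K)/d}.
\]
This settles, in minimax form, a problem of Pozza and Zanella.

The method is that of Fill and Janson for random walk proposals. We bound the incremental second moment through the overlap of the forward and backward flows, one move at a time, so that the proposal integrates out.
\end{abstract}

\maketitle

\subsection*{Outline of paper.}
Section~\ref{S:setup} defines the samplers, relates unit-lag correlation to mixing, and recalls the argument of Fill and Janson. The main results, Theorem~\ref{T:main} and Corollary~\ref{C:HMC}, are in Section~\ref{S:main}. Section~\ref{S:first} adds the dependence on the condition number for proposals that use only the current gradient. Section~\ref{S:sharp} gives samplers that attain the bounds. Appendix~\ref{A:overlap} proves the overlap inequality on which Sections~\ref{S:main}--\ref{S:first} rest.

\subsection*{Closely related work.}
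The rate $d^{1/4}$ for Metropolized Hamiltonian Monte Carlo (HMC) was established by Beskos et al.~\cite{BPRSS} for smooth product targets, by Apers, Gribling and Szil\'agyi~\cite{AGS} for Gaussian targets, and by Chen and Gatmiry~\cite{CG} when the Hessian is Lipschitz in Frobenius norm. These papers leave open the case of a general smooth, strongly convex potential.

The closest lower bounds concern particular algorithms. Chewi et al.~\cite{Chewi} and Wu, Schmidler and Chen~\cite{WSC} treat the Metropolis-adjusted Langevin algorithm (MALA); the latter show that its mixing time from a warm start has order $\kappa\sqrt d$, up to logarithms. Lee, Shen and Tian~\cite{LST} treat MALA and leapfrog HMC with fixed step size and length. Bounds of this kind can be sensitive to small changes in the algorithm: for Gaussian targets, a random trajectory length evades the HMC bound~\cite{AGS}. See also Qin~\cite{Qin} on MALA with a random step size. We know of no earlier bound that covers all integrators, or all gradient-based proposals.

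Pozza and Zanella~\cite{PZ} proved that $K$ Gaussian random walk candidates give at most a polylogarithmic speed-up. They left the gradient-based case open, and observed growth like $\sqrt{1+\log K}$ in simulations.

Our strategy comes from Fill and Janson~\cite{FJ}; see Section~\ref{SS:RW}. Hiding randomly signed bumps between query points is a classical device, going back to Bakhvalov~\cite{Bak} and Assouad~\cite{Ass}. Cao, Lu and Wang~\cite{CLW} used bumps to bound the pathwise error of Langevin integrators from below. Their exponent corresponds to ours, although a pathwise bound does not by itself limit the accuracy of a sampler. Oscillating or random rough potentials were used against specific Metropolis chains in \cite{Chewi,LST,VK,WSC}. The samplers in Section~\ref{S:sharp} are versions of known ones and are credited there.

\section{Metropolized samplers and incremental second moments}\label{S:setup}

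\subsection*{Outline of Section~\ref{S:setup}.}
Section~\ref{SS:setting} gives the definitions and Section~\ref{SS:examples} the examples. Section~\ref{SS:moments} introduces the quantity that we bound. Section~\ref{SS:RW} treats random walk proposals.

\subsection{The setting}\label{SS:setting}
For $0<m\le L$, let $\cU(m,L)$ be the set of smooth $U:\R^d\to\R$ with $mI\preceq\nabla^2U\preceq LI$, and put $\kappa:=L/m$. The target $\pi=\pi_U$ has density proportional to $e^{-U}$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Constants with a subscript~$s$ depend only on~$s$.

A \emph{record} is a finite set $\cR\subset\R^d$, thought of as the points at which derivatives of~$U$ were evaluated. Two potentials \emph{agree at}~$\cR$ if their gradients coincide in a neighborhood of each point of~$\cR$.

\begin{definition}\label{D:rule}
A \emph{proposal rule} is a family of Markov kernels $Q_U(x;\mathrm dy,\mathrm d\cR)$ such that, for all $x,U,U'$, the measures $Q_U(x;\cdot)$ and $Q_{U'}(x;\cdot)$ coincide on the set of pairs $(y,\cR)$ for which $U$ and~$U'$ agree at~$\cR$.
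\end{definition}

Consider any randomized procedure that starts from~$x$, evaluates derivatives of~$U$ of positive order at finitely many adaptively chosen points, and returns a candidate~$y$ and a finite set containing those points. It defines a proposal rule, as one sees by running it on $U$ and on~$U'$ with the same random seed.

\begin{definition}\label{D:sampler}
Let $K\ge1$. A \emph{Metropolized sampler with $K$ tries} consists of a proposal rule and sub-Markov kernels $A_U(x;\mathrm dy,\mathrm d\cR)$ such that
\begin{enumerate}
\item[(i)] $A_U\le KQ_U$;
\item[(ii)] the measure $\pi_U(\mathrm dx)A_U(x;\mathrm dy,\mathrm d\cR)$ is invariant under interchange of $x$ and~$y$.
\end{enumerate}
From~$x$, the chain moves to~$y$ according to~$A_U$, and with the remaining probability it stays at~$x$.
\end{definition}

Thus a move is balanced by a reverse move with the same record. The kernel~$A_U$ may depend on all of~$U$ in any way. The chain $(X_t)$ is reversible with respect to~$\pi$. {\bf Unless we specify an initial law, the chain is stationary. Throughout, $\ell:=1+\log K$.}

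The \emph{cost per iteration} is
\begin{equation}
N(U):=1+\max\Bigl\{\int|\cR|\,\pi_U(\mathrm dx)Q_U(x;\mathrm dy,\mathrm d\cR),\ \int|\cR|\,\pi_U(\mathrm dx)A_U(x;\mathrm dy,\mathrm d\cR)\Bigr\}.
\end{equation}
For $K=1$ this is one plus the mean size of the record.

\subsection{Examples}\label{SS:examples}

\begin{example}[Local proposals]\label{E:local}
Suppose that $K$ possibly dependent candidates are drawn, and that the law of each is determined by~$x$ and the derivatives of~$U$ at~$x$. Suppose that the chain stays at~$x$ or moves to a candidate, by any rule that makes it reversible. Take $\cR=\{x,y\}$, and let $Q_U$ be the average of the $K$ candidate laws. Then (i) and~(ii) hold. This covers MALA with any law for the step size, the Barker proposal~\cite{LZ}, proposals that use the Hessian, and multiple-try versions of all of these.
\end{example}

\begin{example}[HMC]\label{E:HMC}
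Let $v$ be an auxiliary variable whose law does not depend on~$U$. It may specify a momentum, a number of steps, step sizes, and an integrator. Let $\Psi_U$ be an involution of the pairs $(x,v)$ that is computed from derivatives of~$U$ at a finite set $\cR(x,v)$, and suppose that $\cR\circ\Psi_U=\cR$. Propose $\Psi_U(x,v)$, and accept with the Metropolis--Hastings probability~\cite{Tierney}. The accepted flow is invariant under~$\Psi_U$, so we have a Metropolized sampler with $K=1$. Every explicit splitting integrator gives such an involution, because the reversed trajectory visits the same points. The integrator may be of any order, and may be randomized in any way that is invariant under reversal.
\end{example}

\begin{example}[Selection along an orbit]\label{E:NUTS}
Suppose that the chain draws a momentum, moves $k$ leapfrog steps with $|k|\le n$, and chooses~$k$ by a rule satisfying detailed balance on each leapfrog orbit. The No-U-Turn sampler~\cite{HG} with fixed step size and bounded tree depth is of this form. Let $\cR$ consist of the positions at steps $0$ through~$k$, and let $Q_U$ choose $k\ne0$ with probability proportional to $|k|^{-3}$. Then Definition~\ref{D:sampler} holds with $K=3n^3$, and $N(U)$ is at most $4$ plus the mean value of~$|k|$ for the chain.
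\end{example}

\begin{remark}\label{R:scope}
The definition does not cover chains that carry momentum or other information between iterations. Nor does it cover samplers, such as those based on Poisson thinning, whose flows balance only after averaging over the query points. Values of~$U$, as opposed to derivatives, enter only through~$A_U$. Our results are therefore not lower bounds for arbitrary oracle algorithms.
\end{remark}

\subsection{Unit-lag correlation and mixing}\label{SS:moments}
In the terminology of~\cite{FJ}, $\trVar X_0$ is the trace of the covariance matrix of~$X_0$, and $\trCorr(X_0,X_t)$ is the trace of the cross-covariance matrix divided by $\trVar X_0$. We study
\begin{equation}\label{gamma}
\gamma=\gamma(U):=1-\trCorr(X_0,X_1)=\frac{\E\|X_1-X_0\|^2}{2\trVar X_0}\in[0,2].
\end{equation}
For $U\in\cU(m,L)$, the Cram\'er--Rao and Brascamp--Lieb inequalities give
\begin{equation}\label{trvar}
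d/L\le\trVar X_0\le d/m.
\end{equation}
The following standard facts turn an upper bound on~$\gamma$ into a lower bound on running time.

\begin{proposition}\label{P:mix}
Consider a reversible chain whose target has a density and a finite second moment.
\begin{enumerate}
\item[(a)] The spectral gap is at most~$\gamma$, and $\trCorr(X_0,X_t)\ge1-t\gamma$.
\item[(b)] If $\pi$ is log-concave, there is an initial law $\mu\le2\pi$ from which the total variation distance to~$\pi$ is at least $1/4$ at all times $t\le2^{-13}/\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma_i^2:=\Var X_{0i}$. By~\eqref{gamma}, some coordinate~$i$ satisfies $\E(X_{1i}-X_{0i})^2\le2\gamma\sigma_i^2$, which bounds the gap. Since $1-u^t\le t(1-u)$ on $[-1,1]$, the spectral theorem gives $\E(X_{tj}-X_{0j})^2\le t\,\E(X_{1j}-X_{0j})^2$ for every~$j$. This proves~(a).

For (b), let $b$ be the median of $X_{0i}$. The density of $X_{0i}$ is log-concave, hence at most $1/\sigma_i$ \cite[Lemma~5.5]{LV}. Therefore
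\[
\P(X_{0i}>b\ge X_{ti})\le\P\bigl(0<X_{0i}-b\le\tfrac{\sigma_i}{16}\bigr)+\P\bigl(|X_{ti}-X_{0i}|>\tfrac{\sigma_i}{16}\bigr)\le\tfrac1{16}+512\,t\gamma\le\tfrac18.
\]
Let $\mu$ be $\pi$ conditioned on $\{x_i>b\}$. Started from~$\mu$, the chain is in this half-space at time~$t$ with probability at least $3/4$.
\end{proof}

\subsection{The random walk case}\label{SS:RW}
Suppose that the proposed step has a fixed density~$\phi$. Then
\begin{equation}\label{RW}
\E\|X_1-X_0\|^2=\int\|z\|^2\int\min\{\phi(-z)\pi(x),\phi(z)\pi(x-z)\}\dd x\dd z.
\end{equation}
Fill and Janson \cite[Theorem~A.1]{FJ} prove that, for $p,q\ge0$ and $z\ne0$,
\begin{equation}\label{FJ}
\|z\|^2\int\min\{p\,\pi(x),q\,\pi(x-z)\}\dd x\le(p+q)\Var\langle z/\|z\|,X_0\rangle.
\end{equation}
They insert this in~\eqref{RW}, and $\phi$ integrates out. The same argument already limits the speed of the chain.

\begin{proposition}\label{P:RW}
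Every random walk Metropolis--Hastings chain in $\R^d$ whose target has a density and a finite second moment has spectral gap at most $1/d$.
\end{proposition}

\begin{proof}
A linear change of coordinates preserves both the random walk form and the gap, so we may assume that $X_0$ has identity covariance. Then \eqref{RW}--\eqref{FJ} give $\E\|X_1-X_0\|^2\le2$, so $\gamma\le1/d$. Apply Proposition~\ref{P:mix}(a).
\end{proof}

The proof of~\eqref{FJ} cuts $\R^d$ into progressions $x+\mathbb Zz$. Along each one the forward and backward proposal weights are constant and only the target varies, so an elementary inequality bounds the overlap by a multiple of the sum of the two weights. When the proposal depends on $\nabla U$, its weights are no longer constant along progressions. We restore this property by fixing the move and letting the target vary. In Appendix~\ref{A:overlap} we cut a family of targets into discrete cubes on which both weights are constant, and apply an elementary inequality on each cube.

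\section{The $d^{1/3}$ barrier}\label{S:main}
For an integer $s\ge2$, let $\cP_s$ be the set of smooth potentials $U(x)=\sum_iV_i(x_i)$ with $\frac12\le V_i''\le\frac32$ and $|V_i^{(k)}|\le1$ for $3\le k\le s$. In particular, $\cP_2$ consists of the product potentials in $\cU(\frac12,\frac32)$.

\begin{theorem}\label{T:main}
Let $s\ge2$, and consider any Metropolized sampler with $K$ tries.
\begin{enumerate}
\item[(a)] There is a $U\in\cP_s$ with
\begin{equation}
\gamma(U)\le C_s\,N(U)\,(\ell/d)^{1/(2s-1)}.
\end{equation}
\item[(b)] If every record has at most $n$ points, where $n\ge1$, there is a $U\in\cP_s$ with
\begin{equation}
\gamma(U)\le C_s\,(n^{2s-1}\ell/d)^{1/s}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\gamma\le2$, we may assume that $\ell\le d$. Let $\lambda\in(0,1]$, and take the random potential $U_\theta\in\cP_s$ from Theorem~\ref{T:overlap}, with $d_1=d$. We use the notation $\nu,T_i,W,\E_A,\E_Q$ of that theorem. Put $\bar N:=\sum_\theta p_\theta N(U_\theta)$. We may assume that $\bar N<\infty$, and then $\E_A\nu\le2\bar N$ and $\E_Q\nu\le2\bar N$.

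Both marginals of the accepted flow are at most~$\pi$, and the coordinates have bounded fourth moments by~\eqref{density}. Also
\[
|y_i-x_i|\le T_i+(|x_i|-\lambda^{-1})_++(|y_i|-\lambda^{-1})_+\le T_i+\lambda x_i^2+\lambda y_i^2.
\]
Let $D:=\sum_iT_i^2\one\{T_i<2\nu\lambda\}$. By the definition~\eqref{W} of~$W$, we obtain
\begin{equation}\label{split}
\E_A\|y-x\|^2\le Cd\lambda^2+3\,\E_AD+C_s\lambda^{2-2s}\,\E_A[\nu W].
\end{equation}
For $w>2\ell$ we have $Kwe^{-w}\le Ke^{-w/2}\le1$. Thus \eqref{overlap}, with $f=\nu W\one\{W>2\ell\}$, gives
\begin{equation}\label{nuW}
\E_A[\nu W]\le2\ell\,\E_A\nu+\E_Q\nu\le6\ell\bar N.
\end{equation}

For (b) we have $\nu\le3n$, $\bar N\le2n$ and $D\le4d\nu^2\lambda^2$. Choose $\lambda^{2s}=\ell/(dn)$. Then \eqref{split}--\eqref{nuW} give
\[
\E_A\|y-x\|^2\le C_s\,dn^2\lambda^2=C_s\,d\,(n^{2s-1}\ell/d)^{1/s}.
\]
The left side is the average over~$\theta$ of $\E\|X_1-X_0\|^2$. So (b) holds for some $U_\theta$, by \eqref{gamma}--\eqref{trvar}.

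For (a), choose $\lambda^{2s-1}=\ell/d$. Let $C_0$ be an absolute constant with $\E X_{0i}^2\le C_0-1$ for all $\theta$ and~$i$. We have both $D\le4d\nu^2\lambda^2$ and $D\le2\|x\|^2+2\|y\|^2$. A minimum is at most a geometric mean, so
\[
D\le4\sqrt{C_0}\,d\nu\lambda+2(\|x\|^2-C_0d)_++2(\|y\|^2-C_0d)_+.
\]
For each~$\theta$ the coordinates are independent, and hence
\[
\E(\|X_0\|^2-C_0d)_+\le\Var(\|X_0\|^2)/(4d)\le C.
\]
Since $d\lambda\ge1$, it follows that $\E_AD\le Cd\lambda\bar N$. Also $\lambda^{2-2s}\ell=d\lambda$, so \eqref{split}--\eqref{nuW} give $\E_A\|y-x\|^2\le C_sd\lambda\bar N$. Therefore some~$\theta$ satisfies $\E\|X_1-X_0\|^2\le C_sd\lambda N(U_\theta)$, and (a) follows.
\end{proof}

Taking $s=2$ and using Proposition~\ref{P:mix}, we obtain the following.

\begin{corollary}\label{C:HMC}
For every HMC sampler as in Example~\ref{E:HMC} there is a $U\in\cU(\frac12,\frac32)$ such that
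\begin{equation}
N(U)\,t\ge c\,d^{1/3},
\end{equation}
both when $t$ is the inverse spectral gap and when $t$ is the time needed to come within total variation distance less than $1/4$ of~$\pi$ from every initial law $\mu\le2\pi$. For the samplers of Example~\ref{E:NUTS}, the same holds with $d$ replaced by $d/\log(n+1)$. \qed
\end{corollary}

\begin{remark}
Thus the bound of order $\sqrt\kappa\,d^{1/4}$ (up to logarithms) proved in~\cite{AGS} for Gaussian targets does not extend to $\cU(m,L)$ for these samplers, even when $\kappa=3$. There is no conflict with~\cite{CG}: the third derivatives of our potentials grow with~$d$, and for $s=3$ Theorem~\ref{T:main}(a) gives only $d^{1/5}$.
\end{remark}

\begin{remark}
For the local proposals of Example~\ref{E:local}, Theorem~\ref{T:main}(b) applies with $n=2$. It shows that order $(d/\ell)^{1/s}$ iterations are needed on $\cP_s$, however many derivatives the proposal uses. For $s=2$ and $s=3$ the exponents are those found for MALA in~\cite{Chewi} and~\cite{RR}, respectively.
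\end{remark}

\begin{remark}
Tuning to the target is allowed at a logarithmic price. If one of $J$ samplers with $K$ tries is selected with full knowledge of~$U$, the result is a sampler with $JK$ tries, whose proposal rule is the average of the $J$ given rules.
\end{remark}

\section{The case of first-order proposals}\label{S:first}
Call a Metropolized sampler \emph{first-order} if, under $Q_U$, we have $\cR=\{x,y\}$ and the step $y-x$ has law $\phi(\,\cdot\mid\nabla U(x))$ for some fixed Markov kernel~$\phi$. The kernel is arbitrary, so it may include any fixed preconditioner. {\bf In this section we assume that $\kappa=L/m\ge3$.}

\begin{theorem}\label{T:first}
There is an absolute constant $c_0\in(0,1)$ such that, if $K\kappa\le e^{c_0d}$, then for every first-order sampler with $K$ tries there is a $U\in\cU(m,L)$ with
\begin{equation}
\gamma(U)\le C\kappa^{-1}\sqrt{\ell/d}.
\end{equation}
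\end{theorem}

\begin{proof}
By scaling, assume that $L=3/2$, so that $m\le1/2$. Let $\lambda^4:=\ell/d$. Since $\ell\le c_0d$, taking $c_0$ small ensures that $\lambda\le1/6$ and $d\ge2$. Take the potentials $U_\theta\in\cU(m,L)$ of Theorem~\ref{T:overlap}, with $s=2$ and $d_1=\lceil d/2\rceil$. Because of the last $d-d_1$ coordinates, $\trVar X_0\ge c\kappa d$. It is therefore enough to find~$\theta$ and an orthogonal matrix~$O$ such that $\E\|X_1-X_0\|^2\le C\sqrt{d\ell}$ for the potential $x'\mapsto U_\theta(Ox')$.

Fix~$O$, and read the chain in the coordinates $x=Ox'$. It is then a Metropolized sampler for~$U_\theta$. Its proposed step is $\zeta:=y-x=OZ$, where $Z\sim\phi(\,\cdot\mid O^{\mathsf T}G)$ and $G:=\nabla U_\theta(x)$. Put $M:=\kappa^2d^2$ and
\[
f:=\min\{\|\zeta\|^2,M\}\,\one\{\|\zeta\|^2>C_1d\lambda^2\},
\]
where the absolute constant $C_1$ is chosen below. We have
\[
\|\zeta\|^2\le C_1d\lambda^2+\|\zeta\|^4/M+f
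\qquad\text{and}\qquad \E\|X_0\|^4\le CM.
\]
Hence \eqref{overlap} gives
\begin{equation}\label{firstsplit}
\E_A\|\zeta\|^2\le C_1\sqrt{d\ell}+C+K\,\E_Q[fe^{-W}].
\end{equation}
It remains to bound the last term by $C\sqrt d$ on average over a Haar-distributed~$O$.

If an orthogonal matrix~$P$ fixes~$G$, then replacing $O$ by $PO$ leaves $O^{\mathsf T}G$ unchanged and replaces $\zeta$ by $P\zeta$. So the law of~$\zeta$ given $(\theta,x)$ is invariant under all such~$P$. We may therefore realize it as
\[
\zeta=\alpha G+\alpha'\Gamma,
\]
where $\Gamma$ is a standard Gaussian vector independent of $(\theta,x)$, and $\alpha,\alpha'$ are random scalars. Define
\[
I_\pm:=\{i\le d_1:\ 2\le x_i\le3,\ \pm\Gamma_i\ge1\}.
\]
Given~$\theta$, the pairs $(x_i,\Gamma_i)$ are independent. By~\eqref{density}, each $i\le d_1$ belongs to $I_+$ with probability at least~$c$, and likewise to~$I_-$. Moreover $\E e^{G_i^2/4}\le C$ for every~$i$, since $|G_i|\le|x_i|+\frac12$ for $i\le d_1$, and $G_i\sim N(0,m)$ otherwise. Chernoff's bound now shows that, outside an event of probability at most $Ce^{-cd}$,
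\begin{equation}\label{good}
|I_+|\ge cd,\qquad|I_-|\ge cd,\qquad\max\{\|G\|,\|\Gamma\|\}\le C_2\sqrt d,
\end{equation}
with $C_2$ absolute.

Assume~\eqref{good}. Let $I:=I_+$ if $\alpha\alpha'\ge0$, and $I:=I_-$ otherwise. For $i\in I$ we have $G_i\ge1$, so
\[
|\zeta_i|\ge|\alpha|+|\alpha'|\ge\frac{\|\zeta\|}{C_2\sqrt d},
\qquad T_i\ge\min\Bigl\{|\zeta_i|,\frac1{2\lambda}\Bigr\}.
\]
If $f>0$ and $C_1\ge64C_2^2$, then $T_i\ge8\lambda\ge2\nu\lambda$ for these~$i$, because $\nu\le4$. Consequently
\[
W\ge c_1\min\{\lambda^2\|\zeta\|^2,d\},
\]
where $c_1>0$ is absolute and does not depend on~$C_1$. Take also $C_1\ge2/c_1$. Then $w:=c_1\lambda^2\|\zeta\|^2>2\ell$ when $f>0$, and so
\[
Kfe^{-W}\le\frac{Kwe^{-w}}{c_1\lambda^2}+KMe^{-c_1d}\le C\sqrt d+KMe^{-c_1d}.
\]
When \eqref{good} fails we use $f\le M$. The average of the last term in~\eqref{firstsplit} is thus at most $C\sqrt d+CKMe^{-cd}$. Since $KM\le d^2e^{2c_0d}$, this is at most $C\sqrt d$ if $c_0$ is small enough.
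\end{proof}

Together with Theorem~\ref{T:Langevin} below, this determines the minimax rate.

\begin{corollary}\label{C:minimax}
If $K$ is an integer and $K\kappa\le e^{c_0d}$, then
\begin{equation}
c\,\kappa^{-1}\sqrt{\frac{1+\log K}d}\le\sup\ \inf_{U\in\cU(m,L)}\gamma(U)\le C\kappa^{-1}\sqrt{\frac{1+\log K}d},
\end{equation}
where the supremum is over first-order samplers with $K$ tries. \qed
\end{corollary}

\begin{remark}
By Proposition~\ref{P:mix}, every such sampler has a target on which its inverse spectral gap and its mixing time from a warm start are at least $c\kappa\sqrt{d/\ell}$. In view of the upper bound in~\cite{WSC}, MALA is therefore optimal from a warm start, up to logarithms, among all first-order Metropolis--Hastings algorithms. The factor $\sqrt{1+\log K}$ is the one observed in~\cite{PZ}.

The worst case over~$U$ cannot be omitted. For the standard Gaussian target, the step law $N(-\nabla U(x),I)$ produces independent samples.
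\end{remark}

\section{Samplers that attain the bounds}\label{S:sharp}

\subsection*{Outline of Section~\ref{S:sharp}.}
Section~\ref{SS:Langevin} shows that Theorem~\ref{T:first} is sharp. Section~\ref{SS:leapfrog} shows that Theorem~\ref{T:main}(a) is sharp for $s=2$ and $K=1$.

\subsection{Several Langevin candidates}\label{SS:Langevin}
We use Tjelmeland's construction~\cite{Tj} with a Langevin drift, as in~\cite{CF,TP}. Let $K$ be an integer, and let $\Gamma_0,\dots,\Gamma_K$ be independent standard Gaussian vectors. From the state~$x$, put
\[
u:=x-h\nabla U(x)+\sqrt h\,\Gamma_0,\qquad Y_0:=x,\qquad Y_k:=u+\sqrt h\,\Gamma_k\quad(1\le k\le K).
\]
Move to $Y_k$, $0\le k\le K$, with probability proportional to $w_k:=w_u(Y_k)$, where
\begin{equation}\label{weight}
w_u(y)\propto\exp\bigl\{-U(y)-\langle u-y,\nabla U(y)\rangle-\tfrac h2\|\nabla U(y)\|^2\bigr\}
\end{equation}
is normalized to have mean one under $N(u,hI)$.

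\begin{theorem}\label{T:Langevin}
This is a first-order sampler with $K$ tries. If $\ell\le d$ and $h=\frac1{2L}\sqrt{\ell/d}$, then $\gamma(U)\ge c\kappa^{-1}\sqrt{\ell/d}$ for every $U\in\cU(m,L)$.
\end{theorem}

\begin{proof}
Each candidate has law $N(x-h\nabla U(x),2hI)$. By Bayes' formula, $w_u$ is the density, relative to $N(u,hI)$, of the conditional law of $X_0$ given~$u$. Let $\E'$ refer to the law under which $u$ keeps its marginal distribution and $Y_0,\dots,Y_K$ are conditionally independent $N(u,hI)$ vectors. The true law has density $w_0$ relative to this one. The flow from $Y_0$ to $Y_k$ thus has density $w_0w_k/\sum_jw_j$, whose symmetry gives reversibility.

We truncate the weights, as in~\cite{CD}. Put $\bar w_k:=w_k\one\{w_k\le e^\ell\}$. Apply Jensen's inequality to $w_2+\dots+w_K$, whose conditional mean is $K-1$, and use $e^\ell=eK$. This gives
\begin{equation}\label{Jensen}
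\E\|X_1-X_0\|^2=K\,\E'\Bigl[\frac{w_0w_1}{\sum_jw_j}\|Y_1-Y_0\|^2\Bigr]\ge\frac17\,\E'\bigl[\bar w_0\bar w_1\|Y_1-Y_0\|^2\bigr].
\end{equation}

Differentiating~\eqref{weight}, we find that
\[
\nabla\log w_u(X_0)=-\nabla^2U(X_0)\bigl(u-X_0+h\nabla U(X_0)\bigr)=-\sqrt h\,\nabla^2U(X_0)\Gamma_0.
\]
The Gaussian logarithmic Sobolev inequality~\cite{Gross}, applied conditionally on~$u$, yields
\[
\E\log w_0\le\tfrac h2\,\E\|\nabla\log w_u(X_0)\|^2\le\tfrac12L^2h^2d=\ell/8.
\]
Also $\E(\log w_0)_-=\E'[w_0(\log w_0)_-]\le1/e$. By Markov's inequality, $\P(\log w_0>\ell)\le\frac18+\frac1e<\frac12$. Hence $\E'\bar w_0\ge\frac12$, and conditional independence gives $\E'[\bar w_0\bar w_1]\ge\frac14$.

A ball of radius~$r$ has $N(u,hI)$-measure at most $(er^2/(hd))^{d/2}$, by bounding the density by its maximum. The event $\{\|Y_1-Y_0\|^2\le e^{-9}hd\}$ therefore contributes at most $e^{\ell-4d}<\frac18$ to $\E'[\bar w_0\bar w_1]$. So \eqref{Jensen} is at least $chd$, and the result follows from \eqref{gamma}--\eqref{trvar}.
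\end{proof}

\subsection{A randomized leapfrog integrator}\label{SS:leapfrog}
Evaluating the gradient at a random time within each step is an idea from~\cite{SL,BM}. We use a volume-preserving version. Let $\tau\in(0,1]$ and $h:=\tau/n$. Draw $v\sim N(0,I)$ and independent uniform variables $u_{ki}\in[0,1]$. For $k=1,\dots,n$, perform the updates
\[
q_i\leftarrow x_i+u_{ki}hv_i,\qquad v\leftarrow v-h\nabla U(q),\qquad x_i\leftarrow q_i+(1-u_{ki})hv_i.
\]
Accept the final position with probability $\min\{1,e^{-\Delta}\}$, where $\Delta$ is the change in $U(x)+\frac12\|v\|^2$.

Follow these updates by $v\mapsto-v$ and $u_{ki}\mapsto1-u_{n+1-k,i}$. The result is a volume-preserving involution that leaves the set of points~$q$ unchanged. So this is an instance of Example~\ref{E:HMC}, with $N(U)\le n+1$.

\begin{theorem}\label{T:leapfrog}
For suitable absolute constants $\tau$ and $C_3$, and $n=\lceil C_3d^{1/3}\rceil$, we have $\gamma(U)\ge c$ for every $U\in\cP_2$.
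\end{theorem}

\begin{proof}
Translate so that $U$ is minimal at the origin. The coordinates evolve independently and have bounded fourth moments. Consider one of them, with potential~$V$, and let $r^2$ be the initial value of $x^2+v^2$. Each step multiplies $x^2+v^2$ by at most $1+Ch$, so $x^2+v^2\le Cr^2$ throughout.

By Taylor's formula, one step from $(x,v)$ with parameter~$u$ changes the energy by
\[
\bigl[V(x+hv)-V(x)-hvV'(x+uhv)\bigr]+(u-\tfrac12)h^2V'(x)^2+O(h^3r^2).
\]
The first two terms are $O(h^2r^2)$ and have mean zero in~$u$, so they are martingale differences. The total change $\Delta_i$ in this coordinate thus satisfies
\[
\E\Delta_i^2\le C(nh^4+n^2h^6)\le Ch^3.
\]
The involution gives $\E g(\Delta_i)=\E[g(-\Delta_i)e^{-\Delta_i}]$ for $g\ge0$. As in~\cite{BPRSS}, it follows that
\[
\E\Delta_i=\E\bigl[\Delta_i(1-e^{-\Delta_i})\one\{\Delta_i>0\}\bigr]\in[0,\E\Delta_i^2].
\]
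By independence, $\E|\Delta|\le Cdh^3+(Cdh^3)^{1/2}$. The rejection probability is at most $\E|\Delta|$, and so is at most $1/10$ if $C_3$ is large.

Finally, the proposal~$y$ from the initial pair $(x,v)\in\R^d\times\R^d$ satisfies $\|y-x-\tau v\|\le C\tau^2(\|x\|+\|v\|)$. With probability at least $1/2$ we have both $\|v\|\ge\sqrt d/10$ and $\|x\|+\|v\|\le C\sqrt d$. On that event $\|y-x\|\ge\tau\sqrt d/20$, if $\tau$ is small. Hence $\E\|X_1-X_0\|^2\ge cd$, and \eqref{gamma}--\eqref{trvar} complete the proof.
\end{proof}

\begin{remark}
For $K=1$, the best worst-case value of $N(U)/\gamma(U)$ on $\cP_2$ therefore has order exactly $d^{1/3}$. On all of $\cU(\frac12,\frac32)$, Theorems~\ref{T:main} and~\ref{T:Langevin} place it between $cd^{1/3}$ and $Cd^{1/2}$; we do not know its order there. The results of this section concern~$\gamma$, and we do not claim matching upper bounds on mixing times.
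\end{remark}

\appendix
\section{An overlap inequality for adaptive proposals}\label{A:overlap}
The following theorem plays the part that \eqref{FJ} plays for random walk proposals.

\begin{theorem}\label{T:overlap}
Let $s\ge2$, $\lambda\in(0,1]$, $m\in(0,1]$ and $1\le d_1\le d$. There are finitely many smooth potentials
\begin{equation}\label{family}
U_\theta(x)=\sum_{i\le d_1}\Bigl[\frac{x_i^2}2+B_{\theta,i}(x_i)\Bigr]+\frac m2\sum_{i>d_1}x_i^2,
\qquad|B_{\theta,i}^{(k)}|\le\tfrac12\quad(1\le k\le s),
\end{equation}
probabilities $p_\theta$, and a constant $b_s>0$ with the following property.

For $\omega=(x,y,\cR)$, let $\nu:=|\cR|+2$. Let $T_i$ be the length of the part of the interval between $x_i$ and~$y_i$ that lies in $[-\lambda^{-1},\lambda^{-1}]$, and put
\begin{equation}\label{W}
W(\omega):=\frac{b_s\lambda^{2s-2}}\nu\sum_{i\le d_1}T_i^2\,\one\{T_i\ge2\nu\lambda\}.
\end{equation}
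Given a Metropolized sampler with $K$ tries, write
\[
\E_Af:=\sum_\theta p_\theta\int f(\omega)\,\pi_{U_\theta}(\mathrm dx)A_{U_\theta}(x;\mathrm dy,\mathrm d\cR),
\]
and define $\E_Qf$ likewise. Then every measurable $f\ge0$ that is symmetric in $x$ and~$y$ satisfies
\begin{equation}\label{overlap}
\E_Af\le K\,\E_Q[fe^{-W}].
\end{equation}
\end{theorem}

Note that the coordinates are independent under $\pi_{U_\theta}$. Since $|B'_{\theta,i}|\le\frac12$, the density $\pi_{\theta,i}$ of coordinate $i\le d_1$ satisfies
\begin{equation}\label{density}
c\,e^{-t^2/2-|t|/2}\le\pi_{\theta,i}(t)\le C\,e^{-t^2/2+|t|/2}.
\end{equation}
Before proving the theorem, we state the discrete inequality behind it.

\begin{lemma}\label{L:cube}
Let $p,q\ge0$ and $\alpha_1,\dots,\alpha_h\in\R$. For $\sigma\in\{\pm1\}^h$, put $S_\sigma:=\frac12\sum_r\sigma_r\alpha_r$. Then
\begin{equation}
\sum_\sigma\min\{pe^{S_\sigma},qe^{-S_\sigma}\}\le\frac1{\prod_r\cosh(\alpha_r/2)}\sum_\sigma\frac{pe^{S_\sigma}+qe^{-S_\sigma}}2.
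\end{equation}
\end{lemma}

\begin{proof}
Each minimum is at most $\sqrt{pq}\le(p+q)/2$, while $\sum_\sigma e^{\pm S_\sigma}=2^h\prod_r\cosh(\alpha_r/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:overlap}]
We first construct the potentials. Fix a smooth nondecreasing function~$\beta$ that equals $-\frac12$ on $(-\infty,\frac14]$ and $\frac12$ on $[\frac34,\infty)$. Let
\[
\eta:=\Bigl(4\max_{1\le k\le s}\|\beta^{(k)}\|_\infty\Bigr)^{-1}\le\tfrac14.
\]
For integers $j\ge0$ with $2^j\lambda\le\lambda^{-1}$, put
\[
\lambda_j:=2^j\lambda,\qquad a_j:=\eta\lambda^{s-1}\lambda_j\le1.
\]
A \emph{cell} is a triple $(i,j,l)$, with $i\le d_1$ and $l\in\mathbb Z$, whose interval $[l\lambda_j,(l+1)\lambda_j]$ lies in $[-\lambda^{-1},\lambda^{-1}]$. Let $\theta$ range over all assignments of signs to the cells, and define
\[
B_{\theta,i}(t):=\sum_{j,l}\theta_{ijl}\,a_j\,\beta(t/\lambda_j-l).
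\]
Near any given~$t$, at most one summand at each level~$j$ is nonconstant. So for $2\le k\le s$,
\[
|B_{\theta,i}^{(k)}|\le\tfrac14\sum_j\lambda^{s-1}\lambda_j^{1-k}\le\tfrac12\lambda^{s-k}\le\tfrac12.
\]
There are at most $1+2\log_2(1/\lambda)$ levels, so also
\[
|B'_{\theta,i}|\le\tfrac14\lambda\bigl(1+2\log_2(1/\lambda)\bigr)\le\tfrac12.
\]
This proves the bounds in~\eqref{family}. Put $Z_\theta:=\int e^{-U_\theta(x)}\dd x$, and let $p_\theta$ be proportional to~$Z_\theta$.

Next we find the signs that a given move cannot see. Call a cell $(i,j,l)$ \emph{hidden} for $\omega=(x,y,\cR)$ if its interval lies between $x_i$ and~$y_i$, and the interior of that interval contains the $i$th coordinate of no point of~$\cR$. Let $H(\omega)$ be the set of hidden cells. We claim that, with $b_s:=\eta^2/160$,
\begin{equation}\label{hidden}
\sum_{(i,j,l)\in H(\omega)}\log\cosh(a_j/2)\ge W(\omega).
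\end{equation}
Indeed, suppose that $T_i\ge2\nu\lambda$. Since $T_i\le2/\lambda$, there is a level~$j$ with $T_i/(4\nu)<\lambda_j\le T_i/(2\nu)$. At least $T_i/\lambda_j-2\ge2\nu-2$ cells of this level lie between $x_i$ and~$y_i$. The record meets the interiors of at most $\nu-2$ of them, so at least $\nu$ are hidden. As $\log\cosh(a/2)\ge a^2/10$ for $0\le a\le1$, these cells contribute at least
\[
\frac{\nu a_j^2}{10}\ge\frac{\eta^2\lambda^{2s-2}T_i^2}{160\,\nu}.
\]
Summing over~$i$ proves~\eqref{hidden}.

We now bound the accepted flow by an overlap. A star will denote interchange of $x$ and~$y$. Define the finite measures
\[
\mu_\theta:=e^{-U_\theta(x)}\dd x\,Q_{U_\theta}(x;\mathrm dy,\mathrm d\cR),\qquad
F_\theta:=e^{-U_\theta(x)}\dd x\,A_{U_\theta}(x;\mathrm dy,\mathrm d\cR),
\]
and the symmetric measure $\rho:=\sum_\theta(\mu_\theta+\mu_\theta^*)$. Write the density of $\mu_\theta$ relative to~$\rho$ as $e^{-U_\theta(x)}q_\theta(\omega)$. Definition~\ref{D:sampler} gives $F_\theta\le K\mu_\theta$ and $F_\theta=F_\theta^*\le K\mu_\theta^*$. Hence, $\rho$-almost everywhere,
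\begin{equation}\label{min}
\frac{\mathrm dF_\theta}{\mathrm d\rho}\le K\min\bigl\{e^{-U_\theta(x)}q_\theta(\omega),\ e^{-U_\theta(y)}q_\theta(\omega^*)\bigr\}.
\end{equation}

If $\theta$ and $\theta'$ differ only on $H(\omega)$, then $U_\theta$ and $U_{\theta'}$ agree at~$\cR$. There are finitely many pairs $(\theta,\theta')$, and $H(\omega^*)=H(\omega)$. Thus Definition~\ref{D:rule} shows that, for $\rho$-almost every~$\omega$, neither $q_\theta(\omega)$ nor $q_\theta(\omega^*)$ depends on the signs of the hidden cells.

Fix such an~$\omega$, and fix the signs outside $H(\omega)$. A hidden cell contributes $\pm\theta_{ijl}a_j/2$ to $U_\theta(x)$, and the opposite amount to $U_\theta(y)$. As functions of the hidden signs, the two entries of the minimum in~\eqref{min} therefore have the form required in Lemma~\ref{L:cube}, with $|\alpha_r|$ running through the numbers $a_j$ of the hidden cells. Apply the lemma and~\eqref{hidden}, and then sum over the remaining signs. We obtain
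\[
\sum_\theta\frac{\mathrm dF_\theta}{\mathrm d\rho}\le Ke^{-W}\sum_\theta\frac12\Bigl(\frac{\mathrm d\mu_\theta}{\mathrm d\rho}+\frac{\mathrm d\mu_\theta^*}{\mathrm d\rho}\Bigr).
\]
Multiply by~$f$ and integrate. Since $f$ and $W$ are symmetric, this gives
\[
\sum_\theta\int f\dd F_\theta\le K\sum_\theta\int fe^{-W}\dd\mu_\theta.
\]
Division by $\sum_\theta Z_\theta$ yields~\eqref{overlap}.
\end{proof}

\end{document}
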